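\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hess}{Hess}

\title{Non-factorial quintic threefolds with fewer than $50$ nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

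\begin{document}
\begin{abstract}
The Ciliberto-Di Gennaro conjecture for $d=5$, proved by Kloosterman, states that a non-factorial nodal quintic threefold with at most $24$ nodes contains a plane or a quadric surface. We show that this remains true up to $33$ nodes. More generally, if there are at most $49$ nodes then the class group is spanned over $\Q$ by the hyperplane class and by surfaces of nine explicit numerical types, all of degree at most $7$. Each type occurs, and the bounds $33$ and $49$ are optimal.
\end{abstract}
\maketitle

\section{Introduction}
A non-factorial nodal complex hypersurface $X\subset\Ps^4$ of degree $d$ has at least $(d-1)^2$ nodes, by a theorem of Cheltsov \cite{ChelFac}. Ciliberto and Di Gennaro \cite{CDG} conjectured that $X$ contains a plane or a quadric surface as long as the number of nodes does not exceed $2(d-2)(d-1)$. This is now known in every degree: see \cite{FinWer} for $d=3$, \cite{ChelPac,Shramov} for $d=4$, \cite{KloMax} for $d\geq7$ and \cite{Kvitko} for $d=6$. The last case, quintics with at most $24$ nodes, was settled by Kloosterman \cite{KloFive}. In this paper we determine which surfaces can cause the non-factoriality of a quintic with at most $49$ nodes.

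For an integral surface $T\subset X$ let $e$ be its degree, let $\pi$ be the arithmetic genus of its general hyperplane section, and let $n$ be the number of nodes of $X$ at which $T$ is not Cartier. We call $T$ \emph{basic} if $(e,\pi,n)$ occurs in the following table. The last column names one surface of each type.
\[
\begin{array}{c|c|c|l}
e&\pi&n&\text{example}\\ \hline
1&0&16&\text{plane}\\
2&0&24&\text{quadric}\\
3&0&34&\text{cubic scroll}\\
4&1&36&\text{quartic del Pezzo surface}\\
5&2&40&\text{Castelnuovo surface}\\
4&0&43\text{ or }46&\text{projected quartic scroll or Veronese surface}\\
7&5&44&\text{K3 surface blown up in a point}\\
6&3&46&\text{Bordiga surface}\\
5&1&47&\text{projected quintic del Pezzo surface}
\end{array}
\]

\begin{theorem}\label{thmMain}
Let $X\subset\Ps^4$ be a nodal quintic with at most $49$ nodes. Then $\Cl(X)\otimes\Q$ is spanned by the hyperplane class $H$ and the basic surfaces contained in $X$. In particular, $X$ is non-factorial if and only if it contains a basic surface.

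Every triple $(e,\pi,n)$ in the table occurs on a quintic with exactly $n$ nodes. There is a non-factorial quintic with $50$ nodes which contains no basic surface.
\end{theorem}

For at most $24$ nodes this recovers the theorem of \cite{KloFive}. It also gives the subsequent thresholds:

\begin{corollary}\label{corMain}
A non-factorial nodal quintic with at most $33$ nodes contains a plane or a quadric surface. More generally, let $N(e)$ be the minimal number of nodes of a non-factorial nodal quintic on which every non-Cartier integral surface has degree at least $e$. Then
\[
\begin{array}{c|cccccccccc}
e&1&2&3&4&5&6&7&8&9&10\\ \hline
N(e)&16&24&34&36&40&44&44&50&50&50
\end{array}
\]
\end{corollary}

The papers \cite{KloMax,Kvitko,KloFive} list the possible Hilbert functions of an Artinian Gorenstein algebra attached to the nodes. We use the same growth theorems for Hilbert functions, but only to find one suitable cubic $g$ through the nodes. Write $X=V(F)$. The inverse Hessian of $F$ defines a function $\langle g,g\rangle$ on the nodes. If this function vanishes then the non-factoriality is caused by the components of $X\cap V(g)$. If it is a nonzero linear form then $X$ is a hyperplane section of a singular fourfold, which has another nodal hyperplane section that is symmetric under a reflection. On a symmetric quintic a dimension count produces a cubic of the first kind. For $48$ nodes we need two reflections.

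Several ingredients have precedents. The relation between Weil divisors and vanishing cycles is due to Clemens \cite{Clemens}, see also \cite{Friedman}. Second order conditions were applied to Noether-Lefschetz loci in \cite{Maclean}, and extensions are obtained from deformations of negative weight in, for example, \cite{CDS}. The Koszul argument in Lemma~\ref{lemCubic} is in the spirit of \cite{Strano}. The determinantal quintics of Section~\ref{secEx} are well known.

Section~\ref{secHilb} contains the estimates for Hilbert functions. In Section~\ref{secRel} we attach to a Weil divisor a relation between the nodes, and in Section~\ref{secExt} we use it to extend $X$ to a fourfold. Section~\ref{secCurves} treats curves of low degree on a hyperplane section. The classification is proved in Section~\ref{secPf}, and the examples are given in Section~\ref{secEx}.

\section{The results of Macaulay, Gotzmann and Green}\label{secHilb}
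Let $S=\C[x_0,\dots,x_4]$. For a homogeneous ideal $I$ put $h_I(k)=\dim(S/I)_k$. Given $d\geq1$, an integer $c\geq0$ has a unique expansion $c=\sum_{i=1}^d\binom{k_i}{i}$ with $k_d>\dots>k_1\geq0$. Put $c^{\langle d\rangle}=\sum\binom{k_i+1}{i+1}$ and $c_{\langle d\rangle}=\sum\binom{k_i-1}{i}$, where $\binom ki=0$ for $k<i$. Proofs of the following results can be found in \cite{Green}.

\begin{theorem}\label{thmGrowth}
Let $I\subset S$ be a homogeneous ideal and $c=h_I(d)$.
\begin{enumerate}
\item (Macaulay) We have $h_I(d+1)\leq c^{\langle d\rangle}$.
\item (Gotzmann) If equality holds and $c>0$ then $|I_{d+1}|$ has a base point.
\item (Green) For a general linear form $y$ we have $h_{(I,y)}(d)\leq c_{\langle d\rangle}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corHilb}
Let $J\subset S$ be a homogeneous ideal such that $|J_4|$ has finite base locus, and let $y_1,y_2,y_3$ be general linear forms. Let $a_k$, $b_k$, $c_k$ be the Hilbert functions of $(J,y_1)$, $(J,y_1,y_2)$, $(J,y_1,y_2,y_3)$.
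\begin{enumerate}
\item If $a_3\leq17$ then $c_3\leq2$. If $a_3\leq15$ then $c_3\leq1$.
\item If $a_4\leq9$ then $c_4=0$ and $a_5\leq9$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $17_{\langle3\rangle}=7$, $7_{\langle3\rangle}=2$, $15_{\langle3\rangle}=6$, $6_{\langle3\rangle}=1$, $9_{\langle4\rangle}=2$ and $2_{\langle4\rangle}=0$. So Green's theorem gives (1), and in (2) it gives $b_4\leq2$ and $c_4=0$.

The system $|(J,y_1)_4|$ has no base points. If $b_4\leq1$ then $b_5=0$ by the first two parts of Theorem~\ref{thmGrowth}, hence $a_5\leq a_4+b_5\leq9$. If $b_4=2$ then $b_5\leq1$ for the same reason. The ideal $K=((J,y_1):y_2)$ satisfies $h_K(k)=a_{k+1}-b_{k+1}$, so $h_K(3)\leq7$. As $|K_4|$ has no base points, we get $h_K(4)<7^{\langle3\rangle}=9$. Hence $a_5\leq9$.
\end{proof}

\section{The relation associated to a Weil divisor}\label{secRel}
Let $X=V(F)\subset\Ps^4$ be a nodal quintic. The link of a node $p$ is $S^2\times S^3$, and we fix a generator of its second cohomology group. For $D\in\Cl(X)=\Pic(X_{\reg})$ let $m_p=m_p(D)\in\Z$ be the restriction of $c_1(D)$ to the link. Equivalently, let $\tilde X$ be the blow-up of the nodes, with exceptional quadrics $Q_p$. If the strict transform of $D$ has bidegree $(i,j)$ on $Q_p$ then $m_p=i-j$. The divisor $D$ is Cartier at $p$ if and only if $m_p=0$, and $\Pic(X)=\Z H$. Put
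\[\Sigma(D)=\{p\mid m_p(D)\neq0\},\qquad n(D)=\#\Sigma(D).\]
We call $D$ \emph{minimal} if $\Sigma(D)$ is minimal among the nonempty sets of this form. By Gaussian elimination, $H$ and the minimal classes span $\Cl(X)\otimes\Q$.

We will use the following known results.

\begin{proposition}\label{prpKnown}
Let $X$ be a nodal quintic with $\delta$ nodes.
\begin{enumerate}
\item \cite{Dimca} We have $\rk\Cl(X)-1=\delta-h_{I(X_{\sing})}(5)$.
\item \cite[Corollary 2.2]{DS} The nodes impose independent conditions on $S_6$.
\item \cite{RSNL} For a very general hyperplane section $X_H$ the restriction map $\Cl(X)\to\Pic(X_H)$ is an isomorphism.
\item \cite[Theorem 1]{RSGL} If $W\subset\Ps^N$ is a normal fourfold and $Y$ is a general hyperplane section then $\Cl(W)\to\Cl(Y)$ is an isomorphism.
\end{enumerate}
\end{proposition}
The theorem quoted in (3) requires $K_X(1)$ to be globally generated, which holds since $K_X$ is trivial.

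For a smooth surface the next formula is the usual Chern class count of the nodes.

\begin{lemma}\label{lemDisc}
Let $C$ be the restriction of $D$ to a smooth hyperplane section, let $e=\deg C$ and put $\Delta=e^2-5C^2$. Then $\sum_pm_p^2=\Delta$. If $C$ is a curve of arithmetic genus $\pi$ then $\Delta=e^2+5e+10-10\pi$.
\end{lemma}
\begin{proof}
Let $i$ be the inclusion of $\tilde X$ in the blow-up of $\Ps^4$ at the nodes, with exceptional divisors $E_p$. Add rational multiples of the $Q_p$ to the strict transform of $D$ to obtain a class $\tilde D$ of bidegree $(m_p/2,-m_p/2)$ on each $Q_p$. Then $i_*\tilde D\cdot E_p^2=0$ for all $p$, hence $i_*\tilde D=eH^2$. The self-intersection formula gives
\[e^2=(i_*\tilde D)^2=\tilde D^2\cdot\Bigl(5H-2\sum Q_p\Bigr)=5C^2+\sum m_p^2.\]
The last claim follows from the adjunction formula $C^2=2\pi-2-e$.
\end{proof}

Choose coordinates such that $x_0$ vanishes at no node, and regard forms as functions on the chart $x_0=1$. A quintic $G$ close to $F$ has a unique critical point near each node $p$. Let $\phi_p(G)$ be the critical value. The function $\phi_p$ is holomorphic, and its differential at $F$ is evaluation at $p$.

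\begin{lemma}\label{lemPeriod}
There are nowhere vanishing holomorphic functions $u_p$ on a neighborhood of $F$ in $S_5$ such that $\sum_pm_p(D)u_p\phi_p=0$ for every $D\in\Cl(X)$.
\end{lemma}
\begin{proof}
Let $X^\circ$ be the complement in $X$ of small open balls around the nodes. The Lefschetz dual of $c_1(D)$ in $H_4(X^\circ,\partial X^\circ)$ has boundary $\sum m_p\delta_p$, where $\delta_p$ is a generator of the third homology group of the link at $p$. So $\sum m_p\delta_p=0$ in $H_3(X^\circ)$. If $G$ is close to $F$ and $V(G)$ is smooth then $X^\circ$ embeds in $V(G)$, and $\delta_p$ becomes the vanishing cycle. Hence $\sum m_p\int_{\delta_p}\Omega_G=0$, where $\Omega_G=dx_1\cdots dx_4/dG$ is the holomorphic $3$-form of $V(G)$.

Near $p$ there are coordinates $z_i$, depending holomorphically on $G$, such that $G=\sum z_i^2+\phi_p(G)$. Write $dx_1\cdots dx_4=a\,dz_1\cdots dz_4$. The vanishing cycle is $\sqrt{-\phi_p}$ times the real unit sphere. So, up to a nonzero constant, $\int_{\delta_p}\Omega_G$ is $\phi_p$ times the mean value of $a$ on this cycle. The mean value is even in $\sqrt{-\phi_p}$, hence holomorphic in $G$, and at $G=F$ it equals $a(p)\neq0$.
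\end{proof}

\begin{construction}\label{conOmega}
Fix a non-Cartier class $D$. Put $\Sigma=\Sigma(D)$, $n=n(D)$ and $J=I(\Sigma)$. Since $J_4$ contains the partial derivatives of $F$, its base locus is finite. Let $A_k\subset\C^\Sigma$ be the image of $S_k$. Then $A_k=\C^\Sigma$ for $k\geq6$ by Proposition~\ref{prpKnown}(2).

Put $\gamma_p=m_pu_p(F)\neq0$. Differentiating the identity of Lemma~\ref{lemPeriod} at $F$ gives $\sum\gamma_pG(p)=0$ for all $G\in S_5$. Equip $\C^\Sigma$ with the nondegenerate form $\sum\gamma_pf(p)f'(p)$ and define
\[\omega_k=A_{5-k}^\perp\qquad(0\leq k\leq5).\]
Then $A_k\subset\omega_k$, $A_1\omega_{k-1}\subset\omega_k$ and $\dim\omega_k=n-h_J(5-k)$.
\end{construction}

\begin{lemma}\label{lemMin}
If $D$ is minimal then $\omega_0$ consists of the constant functions.
\end{lemma}
\begin{proof}
The map $D'\mapsto(m_p(D')u_p(F))_p$ embeds $(\Cl(X)/\Z H)\otimes\C$ in the space of linear relations between the values of quintics at the nodes. By Proposition~\ref{prpKnown}(1) it is an isomorphism. Hence $\dim\omega_0$ is the rank of the group of classes $D'$ modulo $H$ with $\Sigma(D')\subset\Sigma$. By minimality this rank is one.
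\end{proof}

\section{Extending $X$ to a fourfold}\label{secExt}
We keep the notation of Construction~\ref{conOmega}. For forms $g,g'\in J$ define $\langle g,g'\rangle\in\C^\Sigma$ by
\[\langle g,g'\rangle(p)=(d_pg)^{t}\,(\Hess_pF)^{-1}\,d_pg',\]
computed in the chart $x_0=1$. A nonzero $g\in J_3$ is \emph{isotropic} if $\langle g,g\rangle=0$.

Suppose that $X=W\cap V(v)$ for a quintic $W\subset\Ps^5$. By the Morse lemma with parameters, $W$ has at a node $p$ of $X$ a local equation $\sum_{i=1}^4z_i^2+\psi(v)$. We call $p$ \emph{persistent} if $\psi=0$.

\begin{proposition}\label{prpExt}
Let $g\in J_3$.
\begin{enumerate}
\item We have $\langle g,g\rangle\in\omega_1$.
\item Suppose that $\langle g,g\rangle=\ell|_\Sigma$ with $\ell\in S_1$, and let $U$ be one of the quadrics $v^2$, $vx_0$. Then every point of $\Sigma$ is persistent in $W=V(F+Ug+\frac12U^2\ell)$.
\item If $J_2\neq0$ then there is an isotropic cubic.
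\end{enumerate}
\end{proposition}
\begin{proof}
For any $\ell\in S_1$ put $\cF(x,u)=F+ug+\frac12u^2\ell$. Near $(p,0)$, with $p\in\Sigma$, write $\cF=\sum z_i(x,u)^2+\psi_p(u)$. Completing the square shows that
\[\psi_p(u)=\tfrac12\bigl(\ell-\langle g,g\rangle\bigr)(p)\,u^2+O(u^3).\]
Suppose that $\psi_p(u)=f(p)u^j+O(u^{j+1})$ for all $p\in\Sigma$, for some $f\in\C^\Sigma$ and $j\geq 2$. For $h\in S_2$ consider the quintics $G_t=\cF(x,th(x))$. For small $t$ the functions $z_i(x,th(x))$ are coordinates near $p$, in which $G_t=\sum z_i^2+\psi_p(th)$. Therefore
\[\phi_p(G_t)=f(p)h(p)^jt^j+O(t^{j+1}).\]
Lemma~\ref{lemPeriod} yields $\sum\gamma_pf(p)h(p)^j=0$. The powers $h^j$ span $S_{2j}$, so $f\in A_{2j}^\perp$.

Taking $\ell=0$ and $j=2$ gives (1). In (2), suppose that some $\psi_p$ is nonzero, and let $j$ be the smallest order of vanishing of the $\psi_p$. Then $j\geq3$ and $0\neq f\in A_{2j}^\perp=0$, which is absurd. Substituting $u=U$ proves (2).

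Let $0\neq q\in J_2$. By (1) we have $y^2\langle q,q\rangle=\langle yq,yq\rangle\in A_4^\perp$ for all $y\in S_1$. Hence $\langle q,q\rangle\in A_6^\perp=0$, and $x_0q$ is isotropic.
\end{proof}

Let $W\subset\Ps^5$ be any quintic with a nodal hyperplane section $X$. Then $W_{\sing}$ is the union of a finite set and a (possibly empty) curve $Z$, so $W$ is normal. The hyperplane meets $Z$ transversally, exactly in the persistent nodes, and every component of $Z$ passes through one of them. Hence along a dense open subset $Z^\circ\subset Z$ the fourfold $W$ is locally the product of a node and a disc. A hyperplane section which is smooth outside $Z^\circ$ and is transversal to $Z^\circ$ is nodal, with $\deg Z$ nodes, all persistent.

\begin{lemma}\label{lemLift}
Let $W$, $X$ and $Z$ be as above.
\begin{enumerate}
\item For $\cD\in\Cl(W)$ there is a union $Z_\cD$ of components of $Z$ such that $\Sigma(\cD|_Y)=Z_\cD\cap Y$ for every nodal hyperplane section $Y$. In particular $n(\cD|_Y)=\deg Z_\cD$ does not depend on $Y$.
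\item If $D\in\Cl(X)$ and all points of $\Sigma(D)$ are persistent then $D=\cD|_X$ for some $\cD\in\Cl(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a node of $Y$ which is not persistent, $W$ has at most an isolated hypersurface singularity. Since $\dim W=4$, the local ring is factorial \cite[XI, 3.14]{SGA}, so $m_p(\cD|_Y)=0$. Along $Z^\circ$ the restriction of $c_1(\cD)$ to the link of a transversal slice is locally constant up to sign. Let $Z_\cD$ be the union of the components on which it is nonzero. This proves (1).

For (2), let $Y$ be a general hyperplane section close to $X$. It arises from $X^\circ$ by filling in a node at each persistent node and a Milnor fiber at the other nodes. The class $c_1(D)$ vanishes on the links of the latter. By Mayer-Vietoris it extends from $X^\circ$ to a class in $H^2(Y_{\reg},\Z)$. As $H^1(Q_p,\Z)=0$, this class extends to the blow-up $\tilde Y$, where it is algebraic because $H^2(\tilde Y,\cO)=0$. By Proposition~\ref{prpKnown}(4) the resulting divisor class on $Y$ is the restriction of some $\cD\in\Cl(W)$. Now $m_p(\cD|_X)=m_p(D)$ at every node of $X$, so $\cD|_X-D$ is a multiple of $H$. Subtract this multiple from $\cD$.
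\end{proof}

\begin{corollary}\label{corIso}
If $J_3$ contains an isotropic cubic then $D$ is a linear combination of $H$ and of surfaces of degree at most $7$.
\end{corollary}
\begin{proof}
Let $g$ be isotropic. By Proposition~\ref{prpExt} and Lemma~\ref{lemLift} the class $D$ extends to $W=V(F+vx_0g)$. Forgetting $v$ identifies $W\setminus V(x_0g)$ with an open subset of $\C^4$. So $\Cl(W)$ is generated by the cones over the components of $X\cap V(x_0g)$. The hyperplane $V(x_0)$ avoids the nodes. Therefore $D$ is a combination of $H$ and of the components of $X\cap V(g)$. This divisor has degree $15$ and class $3H$. At most one of its components has degree greater than $7$, and such a component has multiplicity one, so it can be eliminated.
\end{proof}

\section{Curves of degree at most seven}\label{secCurves}
In this section $X$ is a nodal quintic with at most $49$ nodes and $X_H$ is a very general hyperplane section, so that $\Cl(X)=\Pic(X_H)$. Our aim is the following result.

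\begin{proposition}\label{prpCurves}
Let $C\subset X_H$ be an integral curve of degree $e\leq7$ and let $D\in\Cl(X)$ be its class. Then $D$ is a linear combination of $H$ and of basic surfaces of degree at most $e$.
\end{proposition}

Let $\pi$ be the arithmetic genus of $C\subset\Ps^3$. Put $\rho_k=h^1(\cI_C(k))$ and $\rho=\sum\rho_k$. We have $\rho_k=0$ for $k\leq0$, and by Serre duality on $X_H$
\[\rho_k=h^1(\cO_{X_H}(kH-C))=h^1(\cO_{X_H}(C+(1-k)H)).\]

\begin{lemma}\label{lemRao}
With this notation the following hold.
\begin{enumerate}
\item We have $\sum_p\binom{|m_p|+1}{3}\leq\rho$, and $\Delta-3\rho\leq n(D)\leq\Delta$.
\item If $\sum_p\binom{|m_p|+1}{3}=\rho$ then $H^1(\cO_X(\pm D+kH))=0$ for all $k$.
\item If $\rho_k=0$ for all $k\geq2$ then $C=T\cap X_H$ for an integral surface $T\subset X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be one of the reflexive sheaves $\cO_X(\pm D)$. A node is analytically the cone over $Q_p$, so the local cohomology module $H^2_p(L)$ has length
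\[\sum_jh^1(\cO_{Q_p}(j+m_p,j))=\sum_{0<a<|m_p|}a(|m_p|-a)=\binom{|m_p|+1}{3}.\]
By Serre duality and local duality, for $k\ll0$ we have $h^1(L(k))=0$ and $h^2(L(k))=\sum_p\binom{|m_p|+1}3$. For $k\gg0$ we have $h^2(L(k))=0$. Consider
\[H^1(L(k-1))\to H^1(L(k))\to H^1(L(k)|_{X_H})\xrightarrow{\partial}H^2(L(k-1))\to H^2(L(k)).\]
It gives $h^2(L(k-1))-h^2(L(k))\leq h^1(L(k)|_{X_H})$. Summing over $k$ proves the first inequality. The others follow from Lemma~\ref{lemDisc}, since $0\leq m^2-1\leq3\binom{m+1}3$ for $m\geq1$.

In (2) every $\partial$ is injective, so $H^1(L(k-1))\to H^1(L(k))$ is onto for all $k$. In (3) this map is onto for $L=\cO_X(D)$ and $k\leq-1$. Hence $H^1(\cO_X(D-H))=0$, and the section defining $C$ lifts to $X$.
\end{proof}

\begin{lemma}\label{lemDecr}
Suppose that $C$ is not a plane curve, and that $C$ lies on no quadric if $e\geq6$.
\begin{enumerate}
\item For $k\geq3$ we have $\rho_k\leq\max(\rho_{k-1}-1,0)$.
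\item For $k\geq e-2$ we have $\rho_k=0$.
\item If $e=7$ and $\pi\leq1$ then $\rho_3\leq3-\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
A general plane section $\Gamma$ of $C$ is in uniform position \cite{Harris}. If $e=7$ then $\Gamma$ is not on a conic, since otherwise $C$ would lie on a quadric \cite{Laudal}. Hence no three points of $\Gamma$ are collinear, and for $e=7$ no six are on a conic. Such a set imposes independent conditions on cubics and its ideal is generated in degree at most $3$. (For $e=7$ the three cubics through $\Gamma$ have no common factor. So they have only one linear syzygy, and they generate the eight quartics through $\Gamma$.) For $k\geq3$ we obtain the exact sequence
\[H^0(\cI_C(k))\to H^0(\cI_\Gamma(k))\to H^1(\cI_C(k-1))\to H^1(\cI_C(k))\to0.\]
If $\rho_k=\rho_{k-1}$ then the first map is onto in degree $k$, hence in all higher degrees. Then $\rho_j$ is constant for $j\geq k-1$, and therefore zero. This proves (1). Part (2) is the regularity theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}.

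In (3) we have $\rho_3=2-\pi+h^0(\cI_C(3))$. Two independent cubics through $C$ would link $C$ to a curve $C'$ of degree $2$. Such a curve lies on at least three independent quadrics, and liaison gives $\pi=h^0(\omega_C)=h^0(\cI_{C'}(2))\geq3$. Hence $h^0(\cI_C(3))\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpCurves}]
We use induction on $e$. If $C$ is a plane curve with $e\geq3$, or lies on a quadric and $e\geq6$, then the residual divisor on $X_H$ has smaller degree and we are done. Lines and conics have $\rho=0$. By Lemma~\ref{lemRao} they are sections of planes and quadrics with $n=\Delta=16$ and $24$ respectively.

So we may assume the hypotheses of Lemma~\ref{lemDecr}. Castelnuovo's bound gives $\pi\leq0,1,2,4,6$ for $e=3,\dots,7$. Thus $\cO_C(2)$ is nonspecial and
\[\rho_2=2e-9-\pi+h^0(\cI_C(2)).\]
In particular $\pi\leq3$ if $e=6$, and $\pi\leq5$ if $e=7$. Unless $(e,\pi)=(7,5)$, the bundle $\cO_C(1)$ is nonspecial and $\rho_1=e-3-\pi$. For $(7,5)$ the bundle $\omega_C(-1)$ has degree one, so it has at most one section and $\rho_1=0$. From the genus formula for curves on a quadric, $h^0(\cI_C(2))$ equals $3,2,1,1,0$ for $(e,\pi)=(3,0),(4,1),(4,0),(5,2),(5,1)$.

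It follows that $\rho=0$ for $(3,0)$, $(4,1)$, $(5,2)$, $(6,3)$ and $(7,5)$. By Lemma~\ref{lemRao}, $D$ is then the class of a surface with $n=\Delta=34$, $36$, $40$, $46$ and $44$ respectively. For $(4,0)$ and $(5,1)$ we have $\rho=\rho_1=1$. Again $D$ is the class of a surface. All $|m_p|$ are at most $2$, with equality at most once, so $n\in\{\Delta,\Delta-3\}$. Here $\Delta=46$ and $50$ respectively, and $n\leq49$. All these surfaces are basic.

We show that the other cases do not occur. Assume first that $C$ is not on a quadric. Then Lemma~\ref{lemDecr} gives the following bounds.
\[
\begin{array}{c|l|c|c}
(e,\pi)&\text{upper bound for }\rho_1+\rho_2+\cdots&\Delta&\text{lower bound for }n(D)\\ \hline
(5,0)&2+1&60&51\\
(6,2)&1+1&56&50\\
(6,1)&2+2+1&66&51\\
(6,0)&3+3+2&76&52\\
(7,4)&0+1&54&51\\
(7,3)&1+2+1&64&52\\
(7,2)&2+3+2+1&74&50\\
(7,1)&3+4+2+1&84&54\\
(7,0)&4+5+3+2&94&52
\end{array}
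\]
Each row contradicts $n(D)\leq49$.

There remains a rational quintic on a quadric. This is a curve of type $(1,4)$ on a smooth quadric, so $\rho=4$ and $\Delta=60$. From $\sum_{p\in\Sigma(D)}(m_p^2-1)\geq11$ and Lemma~\ref{lemRao}(1) we see that there are four nodes with $|m_p|=2$, and that Lemma~\ref{lemRao}(2) applies. Hence $C$ lifts to a surface $T$, and the quadric lifts to a quadric threefold $Q\supset T$, which has at most one singular point. If $Q$ is smooth at a node $p\in T$ then the strict transform of $X\cap Q$ has bidegree $(1,1)$ on $Q_p$, so $|m_p|\leq1$. Thus at most one node has $|m_p|=2$, a contradiction.
\end{proof}

\section{Proof of the classification}\label{secPf}
The first part of Theorem~\ref{thmMain} is a consequence of the following proposition.

\begin{proposition}\label{prpKey}
Let $X$ be a nodal quintic with at most $49$ nodes. Then every minimal class $D$ is a linear combination of $H$ and of basic surfaces.
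\end{proposition}

We need two lemmas, in which we use the notation of Construction~\ref{conOmega}.

\begin{lemma}\label{lemCubic}
Suppose that $D$ is minimal, $n\leq49$ and $J_2=0$. Then there is a nonzero $g\in J_3$ with $\langle g,g\rangle\in A_1$.
\end{lemma}
\begin{proof}
Put $r=\dim J_3$, $M_k=\omega_k/A_k$ and $\mu_k=\dim M_k$. By Proposition~\ref{prpExt}(1) the condition on $g$ consists of $\mu_1$ homogeneous quadratic equations. So it suffices to prove $r>\mu_1$. We have $\mu_1=n-h_J(4)-5$ and $\mu_2=n-h_J(3)-15$, and Lemma~\ref{lemMin} gives $h_J(5)=n-1$. In the notation of Corollary~\ref{corHilb} we have $a_k=h_J(k)-h_J(k-1)$. Therefore
\[r=\mu_2+50-n,\qquad a_3=20-r,\qquad a_4=10+\mu_2-\mu_1,\qquad a_5=4+\mu_1.\]
If $\mu_1\leq\mu_2$ we are done. Suppose that $\mu_1>\mu_2$. Then $a_4\leq9$, so Corollary~\ref{corHilb} gives $\mu_1\leq5$ and $c_4=c_5=0$. We will show that $r\geq6$.

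Let $y=(y_1,y_2,y_3)$ and let $N$ be the kernel of the map $M_1^3\to M_2^3$ given by the cross product $f\mapsto y\times f$. Then $\dim N\geq3$. If $f\in\omega_1^3$ represents an element of $N$ then $y\times f=q|_\Sigma$ for a unique $q\in S_2^3$. The cubic $y\cdot q$ vanishes on $\Sigma$ and depends only on the class of $f$. This defines a linear map $N\to J_3\cap(y_1,y_2,y_3)$.

We claim that this map is injective. If $y\cdot q=0$ then $q=y\times l$ for some $l\in S_1^3$, by exactness of the Koszul complex. Then $y\times(f-l)=0$ on $\Sigma$. As $y$ has no zero on $\Sigma$, we get $f-l=\varphi y$ with $\varphi\in\C^\Sigma$. Since $\varphi y_i\in\omega_1$, the function $\varphi$ is orthogonal to $\sum y_iA_4$, which equals $A_5$ because $c_5=0$. So $\varphi$ is constant by Lemma~\ref{lemMin}, and $f\in A_1^3$. This proves the claim.

The image of $J_3$ in $(S/(y_1,y_2,y_3))_3$ has dimension $4-c_3$. Hence $r\geq3+(4-c_3)$. In particular $r\geq3$ and $a_3\leq17$. Corollary~\ref{corHilb} gives $c_3\leq2$, so $r\geq5$ and $a_3\leq15$. Applying it again gives $c_3\leq1$ and $r\geq6$.
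\end{proof}

We say that $(X,D)$ is \emph{symmetric} in a coordinate $v\neq x_0$ if $F$ and $\Sigma$ are invariant under $v\mapsto-v$, and $v$ has no zero on $\Sigma$. A superscript $+$ denotes the invariant part for the reflections under consideration.

\begin{lemma}\label{lemSym}
Suppose that $J_3$ contains no isotropic cubic and that $n\leq49$.
\begin{enumerate}
\item If $(X,D)$ is symmetric in $v$ then $n=48$, and the cone of all $c\in J_3^+$ with $\langle c,c\rangle\in A_1^+$ has dimension at least $4$.
\item The pair $(X,D)$ is not symmetric in two coordinates $v$ and $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prpExt}(3) we have $J_2=0$. Suppose that $(X,D)$ is symmetric in $v$. The invariant part $\gamma^+$ of $\gamma=(\gamma_p)$ again annihilates all quintics. Then $\gamma^+/v$ annihilates the sextics that are odd in $v$, because these are divisible by $v$. It annihilates the even sextics by parity. Since $A_6=\C^\Sigma$ we find $\gamma^+=0$.

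The reflection acts freely on $\Sigma$, so $n$ is even. As $v\gamma$ is invariant, the form $\sum\gamma_pv(p)f(p)f'(p)$ is nondegenerate on the space of invariant functions, which has dimension $n/2$. For this form $\omega_1^+$ is orthogonal to $A_3^+$. Since $\dim S_3^+=24$ we obtain
\[\dim J_3^+-\dim\omega_1^+\geq(24-\dim A_3^+)-(n/2-\dim A_3^+)=24-n/2.\]
The quadratic map $J_3^+\to\omega_1^+$, $c\mapsto\langle c,c\rangle$, has no nontrivial zero, so the left hand side is at most $0$. Hence $n=48$ and $\dim J_3^+=\dim\omega_1^+$. As $\dim A_1^+=4$, this proves (1).

Suppose that $(X,D)$ is symmetric in $v$ and in $w$, and take invariants for both reflections. They generate a group of order $4$ acting freely on $\Sigma$, with $12$ orbits, and $vw\gamma$ is invariant. For the nondegenerate form defined by $vw\gamma$ on the invariant functions, $A_3^+$ is orthogonal to the constants and $\omega_1^+$ is orthogonal to $A_2^+$. We have $\dim S_3^+=16$ and $\dim A_2^+=8$. So $\dim J_3^+\geq16-11=5$ and $\dim\omega_1^+\leq12-8=4$. Hence there is an isotropic cubic, a contradiction.
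\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpKey}]
If $D$ has an isotropic cubic then Corollary~\ref{corIso} and Proposition~\ref{prpCurves} give the result. Otherwise $J_2=0$, and Lemma~\ref{lemCubic} gives $g\in J_3$ and a nonzero $\ell\in S_1$ with $\langle g,g\rangle=\ell|_\Sigma$. By Proposition~\ref{prpExt} and Lemma~\ref{lemLift}, $D$ extends to a class $\cD$ on
\[W=V\bigl(F+v^2g+\tfrac12v^4\ell\bigr)\subset\Ps^5.\]
The curve $Z_\cD$ consists of the components of $Z$ which meet $\Sigma$. Hence it is invariant under $v\mapsto-v$.

At the point $x_0=\dots=x_4=0$ the fourfold $W$ is smooth, with tangent hyperplane $V(\ell)$. Make a very general linear change of $x_0,\dots,x_4$ and put $X'=W\cap V(x_4)$ and $D'=\cD|_{X'}$. By Bertini's theorem $X'$ is nodal and all its nodes are persistent. Moreover $X_H=X\cap X'$ is a very general hyperplane section of $X$, so it contains no node of $X'$. Thus $(X',D')$ is symmetric in $v$, and $n(D')=n(D)$.

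Suppose that $D'$ has an isotropic cubic. By Corollary~\ref{corIso}, applied to $X'$, the class $D|_{X_H}=D'|_{X_H}$ is a combination of $H$ and of curves of degree at most $7$. Then Proposition~\ref{prpCurves} finishes the proof.

We assume from now on that $D'$ has no isotropic cubic, and derive a contradiction. Lemma~\ref{lemSym} gives $n(D)=48$. The reflection acts freely on the nodes of $X'$, so their number $\deg Z\leq49$ is even. Hence $\deg Z=48$, and the persistent nodes of $X$ are exactly the points of $\Sigma$. By Lemma~\ref{lemLift} any class on $X'$ extends to $W$, and then restricts to a class on $X$ which has the same value of $n$ and is Cartier outside $\Sigma$. Since $D$ is minimal,
\begin{equation}\label{eq48}
\text{every non-Cartier class on $X'$ has $n=48$.}
\end{equation}

We now work on $X'=V(F')$, with coordinates $x_0,\dots,x_3,v$, and write $g,\ell$ also for the restrictions to $V(x_4)$. Put $\theta=g+v^2\ell$. Then $\partial_vF'=2v\theta$, so $\theta$ is a nonzero invariant cubic vanishing on $\Sigma(D')$. For every form $c$ vanishing on $\Sigma(D')$ the definition of the bracket gives $\langle\partial_vF',c\rangle=\partial_vc$, hence $\langle\theta,c\rangle=\partial_vc/2v$. By Lemma~\ref{lemSym}(1) we can choose a cubic $c=c_0+v^2l$ vanishing on $\Sigma(D')$, not proportional to $\theta$, such that $\langle c,c\rangle=\ell'$. Here $c_0,l,\ell'$ are forms in $x_0,\dots,x_3$ of degrees $3,1,1$. As before, $D'$ extends to a class $\cD'$ on
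\[W'=V\bigl(F'+w^2c+\tfrac12w^4\ell'\bigr)\subset\Ps^5.\]

This fourfold contains the line $\Lambda=V(x_0,\dots,x_3)$. At the point $(v:w)=(\alpha:\beta)$ of $\Lambda$ the differential of its equation is $\frac12(\alpha^4\ell+2\alpha^2\beta^2l+\beta^4\ell')$. On $\Sigma(D')$ this linear form equals $\frac12\langle\alpha^2\theta+\beta^2c,\alpha^2\theta+\beta^2c\rangle$, which is nonzero by assumption. So $W'$ is smooth along $\Lambda$, and its tangent hyperplanes along $\Lambda$ form a family of dimension at most one.

After a general linear change of $x_0,\dots,x_3$ the section $X''=W'\cap V(x_3)$ is therefore smooth along $\Lambda$. By Bertini's theorem it is nodal, with $48$ nodes, all persistent. Put $D''=\cD'|_{X''}$. The curve $Z_{\cD'}$ consists of the singular curves of $W'$ which meet $\Sigma(D')$. Hence it is invariant under both reflections, and it has no component in $V(vw)$. So $(X'',D'')$ is symmetric in $v$ and in $w$. By Lemma~\ref{lemSym}(2) the non-Cartier class $D''$ has an isotropic cubic. Corollary~\ref{corIso} and Proposition~\ref{prpCurves} now show that $X''$ contains a basic surface $T$.

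By Lemma~\ref{lemLift} the class of $T$ extends to $W'$, and restricts to a class on $X'$ with $n=n(T)$. Since $48$ does not occur in the table of basic surfaces, this contradicts (\ref{eq48}).
\end{proof}

\section{Examples}\label{secEx}
The next two examples complete the proof of Theorem~\ref{thmMain}.

\begin{example}\label{exDet}
Let $M$ be a general $k\times k$ matrix of forms whose $(i,j)$ entry has degree $r_i+s_j$, with $r$ and $s$ as below. Let $X=V(\det M)$, and let $T$ be the surface where the first $k-1$ rows are dependent. The Hilbert-Burch resolution gives its degree and sectional genus.
\[
\begin{array}{l|l|c|c}
r&s&(e,\pi)&\Delta\\ \hline
(1,4)&0&(1,0)&16\\
(1,3)&(0,1)&(2,0)&24\\
(1,1,3)&0&(3,0)&34\\
(2,3)&0&(4,1)&36\\
(1,1,2)&(0,0,1)&(5,2)&40\\
(1,2,2)&0&(7,5)&44\\
(1,1,1,2)&0&(6,3)&46\\
(1,1,1,1,1)&0&(10,11)&50
\end{array}
\]
By generic transversality $X$ is singular exactly where $M$ has corank $2$. At such a point $M$ reduces to a $2\times2$ matrix whose entries are local coordinates. So it is a node with $|m_p(T)|=1$, and $X$ has $\Delta$ nodes by Lemma~\ref{lemDisc}. The small resolution $\{(x,[\xi])\mid M(x)\xi=0\}$ is a complete intersection of general very ample divisors in a projective bundle over $\Ps^4$. By the Lefschetz theorem $\Cl(X)$ has rank $2$, hence $\Cl(X)=\Z H\oplus\Z T$. Thus every non-Cartier class has $n=\Delta$. In particular the quintic in the last row contains no basic surface.
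\end{example}

\begin{example}
Let $T\subset\Ps^4$ be a general projection of a smooth quartic scroll, a Veronese surface or a quintic del Pezzo surface in $\Ps^5$. It is classical that $T$ is smooth except for $t=1,0,1$ points respectively, at which two smooth branches meet transversally. The cones over $T$ with a general point as vertex have degree at most $5$ and cut out $T$ as a scheme. So $\cI_T(5)$ is globally generated, and a general quintic $X\supset T$ is smooth outside $T$.

On $T_{\reg}$ the singularities of $X$ are the zeros of a general section of the twisted conormal bundle. These zeros are reduced, so they are nodes with $|m_p|=1$. At a double point of $T$ the local ideal is $(z_1,z_2)\cdot(z_3,z_4)$, so $X$ has a node with $|m_p|=2$. By Lemma~\ref{lemDisc} the number of nodes is $\Delta-3t=43$, $46$ and $47$ respectively.
\end{example}

\begin{proof}[Proof of Corollary~\ref{corMain}]
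The first statement and the lower bounds for $N(e)$ follow from Theorem~\ref{thmMain}. On each of the first six quintics of Example~\ref{exDet} every basic surface has $n=\Delta$, and hence has the same degree as $T$. By Proposition~\ref{prpCurves} there is no non-Cartier surface of smaller degree. This gives $N(e)$ for $e\leq7$.

On the quintic in the last row all degrees are divisible by $5$. A non-Cartier integral surface of degree $5$ and class $aH+bT$ would satisfy $50b^2=60-10\pi$, so its class would be $T-H$ or $3H-T$. Neither is effective, because $\cO_X(T)$ and $\cO_X(4H-T)$ are the cokernels of the maps $\cO(-1)^5\to\cO^5$ given by $M$ and its transpose. Hence $N(e)=50$ for $8\leq e\leq10$.
\end{proof}

\begin{remark}
We do not classify the non-factorial quintics with exactly $50$ nodes. For these the identity $r=\mu_2+50-n$ in the proof of Lemma~\ref{lemCubic} no longer forces a cubic through the nodes.
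\end{remark}

\end{document}
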